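\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\tY{{\widetilde Y}}
\def\tB{{\widetilde B}}
\def\oW{{\overline W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}

\title[Fujita invariants of subvarieties]{Fujita invariants of subvarieties without the Minimal Model Program}
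\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjectures of Batyrev and Manin suggest that the subvarieties of a uniruled variety whose Fujita invariant exceeds that of the ambient variety are not Zariski dense. Lehmann, Tanimoto, and Tschinkel deduced this from the Minimal Model Program and a boundedness conjecture for singular Fano varieties, later proved by Birkar. We give a short unconditional proof, for all big and nef divisors, which uses neither. It rests on the semipositivity of direct images over a curve and on a count of jets along a foliation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Consider a smooth projective uniruled variety $X$ over a number field, together with the height function attached to an ample divisor $L$. According to Batyrev and Manin \cite{BM}, a suitable dense open subset of $X$ should contain only $O(T^{a(X,L)+\epsilon})$ rational points of height at most $T$, where
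\[
a(X,L)=\min\{t\in\bR \mid K_X+tL \text{ is pseudo-effective}\}
\]
is the \emph{Fujita invariant}. A subvariety $Y$ with $a(Y,L)>a(X,L)$ may carry more points than this, so one wants an open subset that misses all such $Y$. Its existence is a purely geometric statement.

\begin{theo}
\label{theo:main}
Let $L$ be a big and nef $\bQ$-divisor on a smooth uniruled projective variety $X$ over an algebraically closed field of characteristic zero. Then the subvarieties $Y\subset X$ with $a(Y,L)>a(X,L)$ all lie in one proper closed subset of $X$.
\end{theo}

Lehmann, Tanimoto, and Tschinkel \cite[Theorems 1.3 and 4.10]{LTT} proved this under a weak form of the Borisov--Alexeev--Borisov conjecture. They run the Minimal Model Program \cite{BCHM} on $Y$ to reach a terminal Fano variety of Picard number one, whose volume is bounded by the conjecture. Hacon and Jiang \cite{HJ} removed the hypothesis for big and semiample $L$. They keep the reduction to Fano varieties and add subadjunction and Di Cerbo's finiteness theorem \cite{DC}, which depends on a boundedness theorem of Birkar \cite{Bir19}. Birkar's proof of the conjecture \cite{Bir19,Bir21} made the original argument unconditional; see \cite[Theorem 3.3]{LT} and \cite[Theorem 4.18]{LST}. These deductions are brief, because the work is done by \cite{BCHM} and by the boundedness of singular Fano varieties.

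Here we prove Theorem~\ref{theo:main} without either input. Besides textbook material we use three results, none of which involves minimal models or a boundedness assertion: the duality between divisors and movable curves, the formal properties of slopes, and semipositivity over a curve.

The idea is to build subvarieties of bounded degree inside $Y$, starting from points. Suppose that $a(Y,L)>t>a(X,L)$, and that $Y$ is birationally fibered by members of a fixed family which dominates $X$. The base $B$ of this fibration lies in the Hilbert scheme of $X$, which has a polarization $H$. On smooth models $f:\tY\to\tB$ we write
\begin{equation}
\label{eqn:split}
K_{\tY}+tL=\bigl(K_{\tY/\tB}+tL-cf^*H\bigr)+f^*\bigl(K_{\tB}+cH\bigr).
\end{equation}
There are two steps.
\begin{itemize}
\item The first summand is pseudo-effective for a constant $c>0$ which depends only on the family. Hence $a(B,H)>c$ (Proposition~\ref{prop:base}).
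\item A variety with $a(B,H)>c$ is fibered by positive-dimensional subvarieties of degree at most $2(2\dim B/c)^{\dim B}$ (Proposition~\ref{prop:jets}).
\end{itemize}
Composing the two fibrations enlarges the fibers of $Y$ and keeps their degree bounded. This cannot go on forever. So at some stage the fibers belong to one of finitely many families which do not dominate $X$, and $Y$ lies in the closure of the locus swept out by that family.

Several ingredients have precedents. The reduction to bounded families and the statement of Lemma~\ref{lemm:dominant} come from \cite[Section 4]{LTT}. The first step follows the method of Esnault and Viehweg \cite{EV}, who gain positivity by adding to the boundary a small multiple of a divisor with uniformly bounded singularities. The second step is a quantitative form of the algebraicity criterion of Bost, Bogomolov--McQuillan, and Campana--P\u{a}un \cite{Bost,BMQ,CP}. Related degree bounds and fibrations arise from chains of rational curves \cite{Cam92,KMM} and from Seshadri constants \cite{HK}. Destabilizing foliations, slopes of direct images, and weak positivity have also been combined recently by Xu--Zhuang \cite{XZ} and Papazachariou \cite{Pap}, to study tangent sheaves of K-semistable Fano varieties. What appears to be new here is the uniform lower bound on the Fujita invariant of the base, and the induction it allows.

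Section~\ref{sect:preliminaries} states the results we quote and puts semipositivity in the form we need. Section~\ref{sect:fibrations} contains the count of jets. In Section~\ref{sect:exceptional} we bound the Fujita invariant of the base and prove Theorem~\ref{theo:main}.

\section{Preliminaries}
\label{sect:preliminaries}

The ground field is $\bC$, except in the final reduction in Section~\ref{sect:closed}. Varieties are reduced and irreducible. We often use the same symbol for a divisor and for its pullbacks.

\subsection{Basic definitions}

\begin{defi}
Let $L$ be a $\bQ$-Cartier divisor on a projective variety $Y$, and let $\tY\to Y$ be a resolution. If $L$ is big, put
\[
a(Y,L)=\inf\{t\in\bR\mid K_{\tY}+tL\text{ is pseudo-effective}\}.
\]
Otherwise put $a(Y,L)=+\infty$.
\end{defi}

This is independent of the resolution, and equals $-\infty$ when $Y$ is a point. For big $L$ it is also the infimum of the rational $t$ for which a multiple of $K_{\tY}+tL$ has a nonzero section. In particular, it is unchanged by extensions of algebraically closed fields.

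\begin{defi}
A \emph{fibration} of a projective variety $Y$ is a dominant rational map $Y\dashrightarrow B$ with irreducible general fiber. We identify a general fiber with its closure in $Y$.
\end{defi}

The identity is a fibration, and so is a composition of fibrations.

\subsection{Families of subvarieties}
\label{sect:families}

Let $X$ be a smooth projective variety, and measure degrees by a very ample divisor $A$. The subvarieties of degree at most $d$ have finitely many Hilbert polynomials \cite{Gro}. By resolution of singularities, generic smoothness, and Noetherian induction, they are therefore parametrized by finitely many smooth locally closed subvarieties $W$ of the Hilbert scheme, each equipped with morphisms
\[
W\longleftarrow U\stackrel{e}{\longrightarrow}X.
\]
Here $U\to W$ is smooth and projective, and for every $w\in W$ the map $e$ induces a resolution $U_w\to Z_w$ of the corresponding subvariety. We fix such a choice for each $d$ and call the $W$ the \emph{strata of degree $\le d$}. A stratum is \emph{dominant} if $e$ is dominant.

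Let $\cZ\subset X\times\oW$ be the universal family over the closure of a stratum. By the construction of the Hilbert scheme inside a Grassmannian, we can fix $m>0$ so that the spaces $H^0(\cZ_w,mA)$ form a vector bundle $\cE$ on $\oW$ and
\[
H:=\det\cE
\]
is very ample.

Suppose that a subvariety $Y\subset X$ has a fibration whose general fibers have degree at most $d$. Distinct general fibers are distinct subvarieties. So the base maps birationally onto a closed subvariety $B\subset\oW$ meeting $W$, for some stratum $W$ of degree $\le d$. We then say that $Y\dashrightarrow B$ is a \emph{fibration of type $W$}.

\subsection{Movable curves}

A curve class $\beta$ on a smooth projective variety is \emph{movable} if $D\cdot\beta\ge0$ for all effective divisors $D$.

\begin{theo}[{\cite[Theorem 0.2]{BDPP}}]
\label{theo:bdpp}
A $\bQ$-divisor on a smooth projective variety is pseudo-effective if and only if it has nonnegative degree on the general member of every covering family of irreducible curves.
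\end{theo}

In particular, it suffices to test the curves meeting a given dense open set.

The \emph{slope} of a nonzero torsion-free sheaf $\cG$ with respect to a movable class $\beta$ is $\mu(\cG)=c_1(\cG)\cdot\beta/\rk\cG$. The sheaf is \emph{semistable} if no subsheaf has larger slope.

\begin{theo}[{\cite{CPe,GKP}; see \cite[Section 2]{CP}}]
\label{theo:slopes}
Fix a movable class on a smooth projective variety.
\begin{enumerate}
\item A nonzero torsion-free sheaf $\cG$ has a largest subsheaf $\cF$ of maximal slope, its maximal destabilizing subsheaf. It is saturated and semistable, and all nonzero subsheaves of $\cG/\cF$ have slope less than $\mu(\cF)$.
\item If $\cF$ is semistable of slope $\mu$, then the reflexive hulls of $\cF^\vee$, $\wedge^2\cF$, and $\Sym^i\cF$, when nonzero, are semistable of slopes $-\mu$, $2\mu$, and $i\mu$.
\end{enumerate}
\end{theo}

\subsection{Semipositivity}

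We need the logarithmic form of Viehweg's weak positivity theorem \cite{Vie}, and only over a curve.

\begin{theo}[{\cite[Theorem 4.13]{Cam04}, \cite[Theorem 1.1]{Fuj}}]
\label{theo:semipos}
Let $(T,\Theta)$ be a projective log canonical pair and $g:T\to C$ a surjective morphism to a smooth curve. If $q>0$ and $q(K_T+\Theta)$ is Cartier, then the vector bundle $g_*\cO_T(q(K_{T/C}+\Theta))$ is nef.
\end{theo}

\begin{coro}
\label{coro:section}
Let $g:S\to C$ be a morphism from a normal projective variety to a smooth projective curve, with a section $\sigma$. Let $\Delta$ be an effective $\bQ$-divisor with $K_S+\Delta$ $\bQ$-Cartier. Suppose that, over some dense open subset of $C$, the pair $(S,\Delta)$ is klt and a positive multiple of $K_{S/C}+\Delta$ has a section which does not vanish identically on $\sigma(C)$. Then $(K_{S/C}+\Delta)\cdot\sigma(C)\ge0$.
\end{coro}

\begin{proof}
Take a log resolution $\pi:T\to S$ and write $K_T+\Gamma=\pi^*(K_S+\Delta)$. Let $\Theta$ be obtained from $\Gamma$ by discarding the components which are vertical over $C$ or have negative coefficient. Then $(T,\Theta)$ is klt and $\pi_*\Theta\le\Delta$. Over a dense open subset of $C$, the divisor $\Theta-\Gamma$ is effective and $\pi$-exceptional. So for sufficiently divisible $q$ there is an inclusion
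\[
(g\pi)_*\cO_T(q(K_{T/C}+\Theta))\subset g_*\cO_S(q(K_{S/C}+\Delta))
\]
which is generically an equality. The left side is nef, and by hypothesis it maps nontrivially to the line bundle $\sigma^*\cO_S(q(K_{S/C}+\Delta))$. Hence this line bundle has nonnegative degree.
\end{proof}

To pass from a base of any dimension to a curve we use adjunction \cite[Section 4.1]{Kol}, in the following form. Let $S'$ be a prime divisor on a normal variety $T$, and let $G$ be an effective divisor not containing $S'$ such that $K_T+S'+G$ is Cartier. Then the Poincar\'e residue identifies the pullback of $K_T+S'+G$ to the normalization $S''$ of $S'$ with $K_{S''}+\Diff(G)$, where the different $\Diff(G)$ is effective.

\begin{lemm}
\label{lemm:basechange}
Let $f:Y\to B$ be a surjective morphism of smooth projective varieties with connected fibers, smooth over an open set $B^\circ$. Let $u:C\to B$ be a morphism from a smooth projective curve with $C^\circ:=u^{-1}(B^\circ)\neq\emptyset$. Let $S$ be the normalization of the closure of $Y\times_BC^\circ$ in $Y\times C$, with projection $h:S\to Y$. Then
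\[
h^*K_{Y/B}\sim K_{S/C}+R
\]
for an effective divisor $R$ supported over $C\setminus C^\circ$.
\end{lemm}

\begin{proof}
The canonical isomorphism $h^*\omega_{Y/B}\cong\omega_{S/C}$ over $C^\circ$ defines $R$. We check that $R\ge0$ near the fiber over a point $p\in C$. Put $b=\dim B$. On a Zariski neighborhood $\Omega$ of $(u(p),p)$ in $B\times C$, the graph of $u$ is cut out by functions $x_1,\dots,x_b$ with independent differentials. We may assume that each $\Omega_i=\{x_1=\dots=x_i=0\}$ is irreducible. The preimage of $\Omega_i\cap(B^\circ\times C)$ in $Y\times C$ is smooth and irreducible; let $S_i$ be the normalization of its closure in the preimage of $\Omega$. Thus $S_0$ is open in $Y\times C$, and $S_b$ is a neighborhood in $S$ of the fiber over $p$.

We claim that successive residues identify the pullback of $K_{Y\times C}$ with $K_{S_i}+R_i$, where $R_i$ is effective and supported over $B\setminus B^\circ$. This holds for $i=0$ with $R_0=0$. Assume it for $i$. The divisor of $x_{i+1}$ on $S_i$ has the form $S'+G$, where $S'$ is prime with normalization $S_{i+1}$, and $G$ is effective and supported over $B\setminus B^\circ$. As $K_{S_i}+S'+(G+R_i)$ is Cartier, adjunction gives the claim with $R_{i+1}=\Diff(G+R_i)$.

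Finally $R_b=R|_{S_b}$, because $dx_1\wedge\dots\wedge dx_b$ generates the determinant $u^*\omega_B$ of the conormal bundle of the graph.
\end{proof}

\section{Fibrations of bounded degree}
\label{sect:fibrations}

A lower bound on the Fujita invariant does not bound the degree of a variety, as scrolls show. It does bound the degree of the fibers of some nontrivial fibration.

\begin{prop}
\label{prop:jets}
Let $B\subset\bP^M$ be a projective variety of dimension $b$, with hyperplane class $H$. Suppose that $a(B,H)>c$, where $c\in(0,1]$ is rational. Then $B$ has a fibration whose general fiber has positive dimension and degree at most $\delta:=2(2b/c)^b$.
\end{prop}

\begin{proof}
Let $\tB\to B$ be a resolution. There is a movable class $\beta$ on $\tB$ with $(K_{\tB}+cH)\cdot\beta<0$. Let $\cF\subset T_{\tB}$ be the maximal destabilizing subsheaf, of rank $r\ge1$ and slope $\mu$. Then
\begin{equation}
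\label{eqn:mu}
\mu\ \ge\ \frac{-K_{\tB}\cdot\beta}{b}\ >\ \frac{c}{b}\,H\cdot\beta\ \ge\ 0.
\end{equation}
Since $2\mu>\mu$, Theorem~\ref{theo:slopes} shows that the map $\wedge^2\cF\to T_{\tB}/\cF$ induced by the Lie bracket is zero. So $\cF$ is a foliation. We work on the open set $B^\circ\subset\tB$ where $\cF$ is a subbundle. Its complement has codimension at least two, so first Chern classes and slopes can be computed there. For $x\in B^\circ$, let $G_x\subset B$ be the Zariski closure of the image of the leaf through $x$.

Let $P_\ell$ be the space of forms of degree $\ell\ge1$ on $\bP^M$. Filter the trivial bundle with fiber $P_\ell$ by the order of vanishing along the leaves:
\[
P_\ell\otimes\cO_{B^\circ}=\cK_0\supset\cK_1\supset\cK_2\supset\cdots.
\]
Precisely, $\cK_{i+1}$ is the kernel of the evaluation map from $\cK_0$ to the bundle of $i$-jets of $\cO(\ell H)$ along $\cF$. The leading Taylor coefficient gives an injection
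\begin{equation}
\label{eqn:taylor}
\cK_i/\cK_{i+1}\hookrightarrow\Sym^i\cF^\vee\otimes\cO(\ell H).
\end{equation}
These quotients are thus torsion-free, and the filtration stabilizes at a sheaf $\cK_\infty$. Take $x$ very general, so that all the evaluation maps, for all $i$ and $\ell$, have their generic rank at $x$. Then the fiber of $\cK_\infty$ at $x$ consists of the forms vanishing on $G_x$. Setting $r_i=\rk(\cK_i/\cK_{i+1})$, we see that the Hilbert function of $G_x$ is
\[
h(\ell)=\sum_i r_i.
\]

The torsion-free sheaf $\cK_0/\cK_\infty$ is globally generated, so its determinant is effective. By \eqref{eqn:taylor}, Theorem~\ref{theo:slopes}(2), and \eqref{eqn:mu},
\[
0\le c_1(\cK_0/\cK_\infty)\cdot\beta\le\sum_i r_i\,(\ell H\cdot\beta-i\mu)\le\mu\sum_i r_i\Bigl(\frac{b\ell}{c}-i\Bigr).
\]
In other words, the mean of $i$ with weights $r_i$ is at most $b\ell/c$. At least half of the total weight therefore lies in the range $i\le 2b\ell/c$. Since $r_i\le\binom{i+r-1}{r-1}$ by \eqref{eqn:taylor}, we get
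\[
h(\ell)\le 2\binom{\lfloor 2b\ell/c\rfloor+r}{r}.
\]
Clearly $\dim G_x\ge r$. Letting $\ell\to\infty$, we conclude that $\dim G_x=r$ and $\deg G_x\le2(2b/c)^r\le\delta$.

It remains to realize the $G_x$ as fibers. Fix $\ell\ge\delta$, so that $G_x$ is cut out set-theoretically by forms of degree $\ell$. The subsheaf $\cK_\infty$ defines a rational map $\phi$ from $B$ to a Grassmannian of subspaces of $P_\ell$. Every form in $\phi(y)$ vanishes at $y$, so the fiber of $\phi$ through a very general point $x$ is contained in $G_x$. It is dense in $G_x$, because a very general point $y$ of the leaf through $x$ has $G_y=G_x$, and hence $\phi(y)=\phi(x)$. Thus $\phi$, as a map to the closure of its image, is the required fibration.
\end{proof}

\section{Structure of the exceptional set}
\label{sect:exceptional}

Let $X$ be a smooth projective variety of dimension $n$, let $L$ be a big and nef $\bQ$-divisor, and let $\tau>0$ be a real number such that $K_X+\tau L$ is pseudo-effective. Multiplying $L$ by a positive integer divides all Fujita invariants by that integer. After rescaling $L$ and $\tau$, Kodaira's lemma therefore allows us to write
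\[
L\sim A+N,
\]
with $A$ very ample and $N$ an effective divisor. We use the strata of Section~\ref{sect:families} for this $A$.

\subsection{Dominant families}

The following lemma is a version of \cite[Proposition 4.1]{LTT}.

\begin{lemm}
\label{lemm:dominant}
Let $W$ be a dominant stratum and $t>\tau$ a rational number. Then there is an integer $q>0$ such that $H^0(U_w,q(K_{U_w}+tL))\neq0$ for every $w\in W$.
\end{lemm}

\begin{proof}
The divisor $K_X+tL$ is big, so some multiple $q(K_X+tL)$ has a nonzero section. For general $w$, its pullback to $U_w$ is nonzero. At a general point of $U_w$, the differential of $e:U\to X$ is surjective, and it is injective on $T_{U_w}$. The normal bundle of $U_w$ in $U$ is trivial with fiber $T_wW$. Wedging with the images of $n-\dim U_w$ general vectors of $T_wW$ therefore gives a nonzero map $\det T_{U_w}\to e^*\det T_X|_{U_w}$. So $K_{U_w}-e^*K_X$ has a nonzero section. This proves the lemma for general $w$, and upper semicontinuity gives it for all $w$.
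\end{proof}

\subsection{Bases of fibrations}

\begin{prop}
\label{prop:base}
For every dominant stratum $W$ there is a rational number $c\in(0,1]$ with the following property. If $Y\not\subset\Supp N$ is a subvariety with $a(Y,L)>\tau$, and $Y\dashrightarrow B$ is a fibration of type $W$, then $a(B,H)>c$.
\end{prop}

\begin{proof}
Fix a relatively very ample divisor on $U$ over $W$. The multiplicities of an effective $\bQ$-divisor on $U_w$ are bounded by its degree, and the degree of $(A+2N)|_{U_w}$ does not depend on $w$. So there is a rational $\epsilon$ with $0<\epsilon\le\min(1,\tau/2)$ such that, for all $w\in W$,
\begin{equation}
\label{eqn:epsilon}
\begin{gathered}
\text{every effective $\bQ$-divisor on $U_w$ of class $\epsilon(A+2N)$}\\
\text{has multiplicity at most $1/2$ at every point.}
\end{gathered}
\end{equation}
With $m$ and $\cE$ as in Section~\ref{sect:families}, put
\[
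c=\frac{\epsilon}{m\rk\cE}.
\]

Now let $Y\dashrightarrow B$ be as in the statement, and choose a rational $t$ with $\tau<t<a(Y,L)$. Let $B^\circ\subset B\cap W$ be a smooth dense affine open subset. The smooth variety $U\times_WB^\circ$ maps birationally to $Y$. Choose smooth projective compactifications $\tB$ of $B^\circ$ and $\tY$ of $U\times_WB^\circ$ so that the natural maps extend to morphisms $\tB\to B$, $\tY\to Y$, and $f:\tY\to\tB$. We claim that
\begin{equation}
\label{eqn:claim}
K_{\tY/\tB}+tL-cf^*H\quad\text{is pseudo-effective.}
\end{equation}
Since $K_{\tY}+tL$ is not pseudo-effective, the claim and \eqref{eqn:split} show that $K_{\tB}+cH$ is not pseudo-effective, which proves the proposition.

\smallskip
\emph{Restriction to a curve.} By Lemma~\ref{lemm:dominant}, a positive multiple of $K_{\tY/\tB}+tL$ has a nonzero section $\theta$ on $f^{-1}(B^\circ)$. Let $Y^\circ\subset f^{-1}(B^\circ)$ be the dense open set obtained by removing the zeros of $\theta$ and the preimage of $\Supp N$. By Theorem~\ref{theo:bdpp}, it suffices to test \eqref{eqn:claim} on the normalization $\gamma:C\to\tY$ of a curve meeting $Y^\circ$.

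Apply Lemma~\ref{lemm:basechange} to $u=f\circ\gamma$. We obtain a normal variety $S$ with morphisms $g:S\to C$ and $h:S\to\tY$ such that
\[
h^*K_{\tY/\tB}\sim K_{S/C}+R,
\]
with $R$ effective and vertical over $C$. Over $u^{-1}(B^\circ)$ the morphism $g$ is smooth, with fibers of the form $U_w$. The map $\gamma$ lifts to a section $\sigma$ of $g$. The image of $S$ in $X$ is not contained in $\Supp N$, so $N$ pulls back to an effective divisor on $S$.

\smallskip
\emph{Construction of a boundary.} Fix a point $p\in C$ and a rational number
\[
s<\frac{\deg u^*H}{\rk\cE}=\mu(u^*\cE).
\]
The maximal destabilizing subbundle $\cM\subset u^*\cE$ has slope greater than $s$. For large and divisible $j$, the bundle $\Sym^j\cM\otimes\cO_C(-jsp)$ is therefore semistable of large slope, hence globally generated. The natural map $u^*\cE\to g_*\cO_S(mA)$ is, at a general point, the injection $H^0(Z_w,mA)\to H^0(U_w,mA)$. Powers of a nonzero section on $U_w$ are nonzero, so the induced map $\Sym^j\cM\to g_*\cO_S(jmA)$ is nonzero. Thus $jmA-js\,g^*p$ has a nonzero section on $S$, and we obtain an effective $\bQ$-divisor
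\[
D\sim_\bQ A-\frac{s}{m}\,g^*p.
\]

Since $L$ is nef and $t>2\epsilon$, the divisor $(t-2\epsilon)L+\epsilon A$ is ample on $X$, hence semiample on $S$. By Bertini's theorem, it is $\bQ$-linearly equivalent on $S$ to an effective $D'$ of multiplicity less than $1/2$ at every smooth point of $S$. Put
\[
\Delta=R+\epsilon(D+2N)+D'.
\]
Using $L\sim A+N$, we find
\begin{equation}
\label{eqn:delta}
K_{S/C}+\Delta\sim_\bQ h^*(K_{\tY/\tB}+tL)-\frac{\epsilon s}{m}\,g^*p.
\end{equation}

\smallskip
\emph{Semipositivity.} Over a dense open subset of $C$, the morphism $g$ is smooth, $R$ vanishes, and $\Supp(D+2N)$ contains no fiber. Multiplicities do not decrease under restriction to a fiber, so by \eqref{eqn:epsilon} the divisor $\Delta$ has multiplicity less than $1$ at all points over this subset. Hence $(S,\Delta)$ is klt there \cite[Proposition 9.5.13]{Laz}. Moreover, $h^*\theta$ does not vanish identically on $\sigma(C)$. In view of \eqref{eqn:delta}, Corollary~\ref{coro:section} applies and gives
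\[
\deg\gamma^*(K_{\tY/\tB}+tL)\ge\frac{\epsilon s}{m}.
\]
As $s$ increases to $\mu(u^*\cE)$, the right side tends to $c\deg u^*H$. This proves \eqref{eqn:claim}.
\end{proof}

\subsection{Closedness}
\label{sect:closed}

\begin{theo}
\label{theo:tau}
Let $X$ be a smooth projective variety, $L$ a big and nef $\bQ$-divisor, and $\tau>0$ a real number such that $K_X+\tau L$ is pseudo-effective. Then some proper closed subset $V\subset X$ contains all subvarieties $Y$ with $a(Y,L)>\tau$.
\end{theo}

\begin{proof}
Let $V_d$ be the union of $\Supp N$ and of the closures of the images $e(U)$, for the non-dominant strata of degree $\le d$. This is a proper closed subset of $X$. We claim that for each $d$ there is a $d'$ with the following property:
\begin{quote}
if $Y\not\subset V_d$ satisfies $a(Y,L)>\tau$ and has a fibration with general fiber of degree $\le d$, then it has one whose general fiber has larger dimension and degree $\le d'$.
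\end{quote}

Indeed, the given fibration $Y\dashrightarrow B$ has type $W$ for some stratum of degree $\le d$, and $W$ is dominant because $Y\not\subset V_d$. By Propositions~\ref{prop:base} and~\ref{prop:jets}, there is a fibration $B\dashrightarrow B'$ whose general fiber $G$ has positive dimension and $H$-degree at most $2(2n/c)^n$, where $c$ depends only on $W$. The corresponding fiber $Z'$ of $Y\dashrightarrow B'$ is the birational image of $\cZ_G=\cZ\cap(X\times G)$. B\'ezout's inequality \cite[Example 12.3.1]{Ful}, in the Segre embedding of $X\times\oW$ by $A+H$, gives
\[
\deg Z'\le\deg\cZ_G\le\deg\cZ\cdot\deg(X\times G)\le 4^n\deg\cZ\cdot\deg X\cdot\deg G.
\]
The right side is bounded in terms of $W$. There are finitely many strata of degree $\le d$, so the claim follows.

Put $d_0=1$, $d_{j+1}=d_j'$, and $V=V_{d_0}\cup\dots\cup V_{d_n}$. Suppose that $Y\not\subset V$ and $a(Y,L)>\tau$. The identity of $Y$ is a fibration with fibers of degree $d_0$. Applying the claim $n+1$ times produces a fibration of $Y$ with fibers of dimension greater than $n$, which is absurd.
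\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
As $X$ is uniruled, $K_X$ is not pseudo-effective, so $a(X,L)>0$. Over $\bC$, apply Theorem~\ref{theo:tau} with $\tau=a(X,L)$.

Over an arbitrary algebraically closed field $k$ of characteristic zero, descend $X$ and $L$ to a countable algebraically closed subfield $k_0$, and embed $k_0$ in $\bC$. Let $V\subsetneq X_\bC$ be the closure of the union of the subvarieties with Fujita invariant greater than $a(X,L)$. It is stable under $\mathrm{Aut}(\bC/k_0)$, hence defined over $k_0$. Any $Y\subset X_k$ with $a(Y,L)>a(X,L)$ is defined over a countable algebraically closed extension of $k_0$, and that extension embeds in $\bC$ over $k_0$. These field extensions preserve Fujita invariants. Hence $Y_\bC\subset V_\bC$, and so $Y\subset V_k$.
\end{proof}

The sharper form of the theorem, as in \cite[Theorem 4.18]{LST}, follows formally.

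\begin{coro}
Let $X$ be a complex projective variety, $L$ a big and nef $\bQ$-Cartier divisor, and $\tau>0$. Then the union of the subvarieties $Y\subset X$ with $a(Y,L)>\tau$ is closed.
\end{coro}

\begin{proof}
Let $V'$ be an irreducible component of the closure of this union. The subvarieties $Y\subset V'$ with $a(Y,L)>\tau$ are dense in $V'$. If $a(V',L)\le\tau$, this contradicts Theorem~\ref{theo:tau} applied to a resolution of $V'$. So $a(V',L)>\tau$, and $V'$ is itself part of the union.
\end{proof}

\begin{rema}
The positivity of $\tau$ and the nefness of $L$ enter only in Proposition~\ref{prop:base}, where $2\epsilon L$ is taken out of $tL$ and the remainder must be nef. Theorem~\ref{theo:tau} fails for $\tau=0$, as a K3 surface with infinitely many rational curves shows \cite[Example 4.4]{LTT}. Our degree bounds are allowed to depend on $(X,L,\tau)$, which is all that Theorem~\ref{theo:main} requires; we make no claim about volumes of Fano varieties.
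\end{rema}

\end{document}
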